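# Proof of the Crossover from Self-similar to Self-affine Percolation above Six Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously how the connectivity of a percolation model passes from isotropic to directed scaling. The model is bond percolation with a large finite range and a bias $g$, which runs from no preferred direction to a complete ban on backward steps. In every dimension $d\ge7$ we prove one asymptotic formula for the inverse connectivity, uniform in the bias and in the distance from threshold. It gives the effective exponents in closed form throughout the crossover region. For $d\ge8$ we also prove that the crossover length is asymptotically proportional to $1/g$, so that the crossover exponent is $2$. In $d=6$ the formula holds for any fixed nonzero bias if the range is large enough. The method is a lace expansion in a metric adapted to the drift, with diagrams estimated by packing spanning trees.

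PACS numbers: 05.50.+q, 64.60.ah, 64.60.F-

A random structure without a characteristic length may reproduce itself under uniform magnification, or only when different directions are magnified by different powers. It is *self-similar* in the first case and *self-affine* in the second. A weak preference for one direction can produce both in a single system, because its effect accumulates with distance.

Percolation with biased bonds is the basic example. Frey, Täuber and Schwabl [1], starting from the field theory of Cardy and Sugar [2], computed one-loop effective exponents for its crossover from isotropic to directed behavior. Janssen and Stenull [3] revised that calculation and obtained the crossover exponent to two loops, and Zhou et al. [4] studied the problem by simulation. Rigorous work covers the two ends separately: Hara and Slade [5] treated isotropic percolation above six dimensions, and Nguyen and Yang [6] treated strictly time-ordered percolation above $4+1$ dimensions. Liu and Slade [7] recently proved a different crossover, from subcritical to critical decay in the unbiased model. There a drift arises by exponentially reweighting the connectivity, whereas a bias changes the probability measure itself. We know of no previous proof of the isotropic-to-directed crossover on a finite-dimensional lattice.

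Our purpose is to give such a proof. The sites are $x=(t,\mathbf x)\in\Lambda=(\mathbb Z/L)^d$. Let $D(x)=(2L+1)^{-d}$ if all coordinates of $x$ lie in $[-1,1]$, and $D(x)=0$ otherwise. Each directed bond $b=(b_-,b_+)$ is open independently with probability $P_b=P(b_+-b_-)$, where

$$P(x)=p\,(1+g\operatorname{sgn}t)\,D(x),\qquad 0\le g\le1,\quad 0\le p\le 2. \tag{1}$$

The connectivity $G(x)$ is the probability of an open directed path from $0$ to $x$. At $g=0$ it equals that of ordinary percolation, since exploring a cluster tests each edge in at most one direction [8]. At $g=1$ no bond points backwards.

The threshold $p_c(g)$ is the supremum of the $p$ for which $\chi=\sum_xG(x)$ is finite. With $k=(\omega,\mathbf q)$, $\hat f(k)=\sum_xf(x)e^{ik\cdot x}$ and $\Gamma=1/\hat G$, we define

$$r=1/\chi,\qquad v=r^2\sum_x t\,G(x),\qquad m(k)=|k|^2+|v\omega|. \tag{2}$$

We call $v$ the *renormalized drift*. Suppose that $d\ge7$, or that $d=6$ and $g\ge g_0$ for a fixed $g_0>0$. Throughout, $L$ is sufficiently large, and this requirement and the constants $c$, $C$, $O(\cdot)$ depend only on $d$ and $g_0$. We prove two statements.

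**(A)** *The quantities $r$, $v$ and $\partial r/\partial p$ extend continuously in $(p,g)$ to $p=p_c(g)$, and $\partial r/\partial p\le-\frac12$. For $\frac12\le p\le p_c(g)$ there are $\sigma_\perp,\sigma_\parallel\in[c,C]$, depending on $p$ and $g$, such that for $|k|\le1$*

$$\Gamma(k)=r+\sigma_\perp q^2+\sigma_\parallel\omega^2-iv\omega+O(m^{5/4}), \tag{3}$$

$$\omega\,\partial_\omega\Gamma=2\sigma_\parallel\omega^2-iv\omega+O(m^{5/4}),\qquad \mathbf q\cdot\nabla_{\mathbf q}\Gamma=2\sigma_\perp q^2+O(m^{5/4}). \tag{4}$$

**(B)** *If $d\ge8$, then $g/8\le v\le g$ in the same range of $p$. As $(p,g)\to(p_c(0),0)$ with $g>0$, the ratio $v/g$ tends to a constant $\kappa>0$, and $\sigma_\perp,\sigma_\parallel$ tend to a common limit $\sigma$.*

The difficulty is that the weights suited to the two ends are incompatible. Isotropic scaling calls for a second moment of the self-energy in every direction, but in the directed regime $t$ scales like $|\mathbf x|^2$. We therefore measure distances with a metric containing the unknown drift $v$, and control the drift and the self-energy together. Statement (B) also needs a derivative of the self-energy, which we handle by a general bound on graphs.

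We use Russo's formula and the BK inequality [9]. The latter bounds the probability of bond-disjoint open connections by the product of their connectivities.

For a box $B$ about the origin, let $\varphi_B$ be the expected number of open bonds that leave $B$ and whose tails are reached from $0$ inside $B$. It is a polynomial in $(p,g)$. If $\chi<\infty$, then $\varphi_B<1$ for large $B$. Conversely, $\varphi_B<1$ gives exponential decay of $G$ by iteration over translates of $B$ [10]. Thus the region $\chi<\infty$ is open, and $G$ decays exponentially there, locally uniformly in $(p,g)$. We shall see that $p_c<2$, so $r\downarrow0$ as $p\uparrow p_c$. Until further notice, $p<p_c$.

We begin with the *lace expansion* of Ref. [5], written for directed bonds that may form cycles. Say that $y\to x$ *via* $A$ if $y\to x$ and every open path from $y$ to $x$ meets the set $A$. Denote the probability of this event by $G^A(y,x)$. A bond is pivotal for $y\to x$ if every such path uses it. Let $E(y,x;A)$ be the event that $y\to x$ via $A$ and no pivotal bond $b$ satisfies $y\to b_-$ via $A$. Let $\mathcal C^b(y)$ be the set reached from $y$ without using $b$.

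If $y\to x$ via $A$ but $E(y,x;A)$ fails, there is a first pivotal bond $b$ with $y\to b_-$ via $A$. A given $b$ plays this role exactly when $E(y,b_-;A)$ occurs, $b$ is open, and an open path from $b_+$ to $x$ avoids $\mathcal C^b(y)$. Exploring $\mathcal C^b(y)$ decides the first condition and reveals no bond involved in the other two. Hence

$$G^A(y,x)=\mathrm{Prob}\,E(y,x;A)+\sum_bP_b\,\mathbb E\Big[1_{E(y,b_-;A)}\big(G(x-b_+)-G^{\mathcal C^b(y)}(b_+,x)\big)\Big].$$

Starting with $A=\Lambda$ and iterating gives

$$G=\Pi+\Pi*P*G,\qquad \Pi=\sum_{N\ge0}(-1)^N\Pi_N, \tag{5}$$

$$\Pi_N(x)=\sum_{b_0,\dots,b_{N-1}}\Big(\prod_jP_{b_j}\Big)\,\mathrm{Prob}(E_0\cap\dots\cap E_N). \tag{6}$$

Here $E_j=E(y_j,u_j;A_j)$ is evaluated in the $j$th of $N+1$ independent configurations. We set $y_0=0$, $A_0=\Lambda$, $u_N=x$ and $b_j=(u_j,y_{j+1})$, and $A_{j+1}$ is $\mathcal C^{b_j}(y_j)$ in configuration $j$. The remainder at order $N$ is at most $\Pi_N*P*G$, so (5) holds whenever $\sum_{N,x}\Pi_N(x)<\infty$.

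To bound (6) by graphs, suppose that all $E_j$ occur. Let $h_j$ be the head of the last pivotal bond for $y_j\to u_j$, or $h_j=y_j$ if there is none, as is the case for $j=0$. By Menger's theorem, two bond-disjoint self-avoiding paths, the *sides*, lead from $h_j$ to $u_j$. If the pivotal bond exists, $E_j$ supplies a self-avoiding path to its tail that avoids $A_j$. With that bond appended, we call this path the *trunk*. Pivotality makes it bond-disjoint from the sides, and each side must meet $A_j$.

Now work downwards from $j=N$, choosing $z_N\in A_N$ on a side. Given $z_{j+1}$, take an open self-avoiding path from $y_j$ to $z_{j+1}$ that does not use $b_j$. Let $w_j$ be its last site on the trunk or sides, and call the remaining piece the *branch*. For $j\ge1$, choose $z_j\in A_j$ on a side other than the one assigned to $w_j$. Let $W_j$ be the union of trunk, sides and branch.

By BK, $\Pi_N$ is at most the sum of the amplitudes of $2^N$ graphs with vertices $0,h_j,z_j,w_j,u_j$. An amplitude is the product of the line functions, summed over the positions of the internal vertices. The $N$ lines that begin with a bond $b_j$ carry $P*G$, and all other lines carry $G$.

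We need the same type of bound for $\partial\Pi_N$, where $\partial$ is $\partial_p$ or $\partial_g$. Note that $|\partial P|\le2D$. Differentiating an explicit factor $P_{b_j}$ merely replaces one $P$ by at most $2D$. By Russo's formula, every other term carries a factor $\partial P_b$ and requires that switching a bond $b$ in some configuration $j$ changes the occurrence of $\bigcap_iE_i$. Choose the $W_i$ in the state of $b$ for which all the events occur, and then open $b$.

The event $E(y,u;A)$ depends only on the open self-avoiding paths from $y$ to $u$ and on which of their sites lie in $A$. Since the switch can affect only $E_j$ and $E_{j+1}$, there are three cases.

1. The bond $b$ lies on $W_j$.
2. It does not, and $E_j$ changes. Then $b$ lies on an open self-avoiding path from $y_j$ to $u_j$. A segment of this path through $b$ is an *ear* of $W_j$, meaning that its ends lie on $W_j$ and it shares no bond with $W_j$.
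3. It does not, and $E_{j+1}$ changes. Then some site $z$ on an open self-avoiding path from $y_{j+1}$ to $u_{j+1}$ belongs to $A_{j+1}$ only when $b$ is open. All sites of $W_j$ are reached without $b$ and $b_j$. So a path from $y_j$ to $z$ avoiding $b_j$ uses $b$ after its last visit to $W_j$, and we add this final piece to the graph. In configuration $j+1$, the site $z$ lies on $W_{j+1}$ or on an ear of it, which we also add.

In each case we mark $b_-$ as a vertex of degree two, followed by a line $2D*G$. Thus $|\partial\Pi_N|$ is bounded by the amplitudes of at most $C^{N+1}$ graphs with at most $C(N+1)$ lines. At least $\max(N,1)$ of these lines contain a factor $P$ or $D$.

All these graphs share one *connectivity property*. Let $K\le3$ be the number of vertices of degree two, namely $0$, $x$ and possibly $b_-$. For any partition of the vertices into $n\ge2$ classes, the number $X$ of lines joining different classes obeys

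$$2X\ge3n-K. \tag{7}$$

To prove this, close the graph with a line from $x$ to $0$. If there is a marked vertex, join it to a new vertex on the closing line. It suffices to show that the closed graph is 3-edge-connected. Each class then has at least three boundary lines, and reopening the graph removes at most $K$ from their total.

Suppose a 3-edge-connected graph is enlarged by subdividing and adding lines, so that the new vertices have degree three and span at most one cycle, of length at least three. The result is again 3-edge-connected. Indeed, a cut that separates old vertices still contains three lines. A set of $l$ new vertices spans at most $l-1$ lines, or $l$ lines if $l\ge3$, so it too has three boundary lines.

The closed graph for $N=0$ consists of three parallel lines. Passing from $N-1$ to $N$ inserts $h_N,u_N$ on the closing line and adds $w_{N-1},z_N$. The only cycle among these vertices is the triangle $h_Nz_Nu_N$. In cases 1–3, the new vertices span a cycle only if both ends of an ear lie on the same line, and this cycle is again a triangle. This proves (7).

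We convert (7) into an estimate by *packing spanning trees*. Let $\|\cdot\|_a$ be the $L^a$ norm for the uniform probability measure on the Brillouin zone $[-\pi L,\pi L]^d$. Give line $e$ a summable function $f_e\ge0$ and a rational $\theta_e\in(0,1)$. We claim that

$$\text{amplitude summed over }x\ \le\ \prod_e\|\hat f_e\|_{1/\theta_e}\qquad\text{if}\quad\sum_{e\text{ between classes}}(1-\theta_e)\ge n-1 \tag{8}$$

for every partition into $n$ classes.

The Tutte–Nash-Williams theorem [11] states that a multigraph has $M$ edge-disjoint spanning trees if every such partition is crossed by at least $M(n-1)$ edges. Take a common denominator $M$ of the $\theta_e$, and replace $e$ by $M(1-\theta_e)$ parallel copies. We obtain trees $T_1,\dots,T_M$ such that $e$ is absent from $n_e\ge M\theta_e$ of them.

The amplitude is the average of $\prod_e\hat f_e$ over conserved momenta. For each tree, the momenta on the lines outside it are independent and uniform. Write

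$$\prod_e|\hat f_e|=\prod_{i=1}^M\prod_{e\notin T_i}|\hat f_e|^{1/n_e}$$

and apply Hölder's inequality to the $M$ factors. The result is $\prod_e\|\hat f_e\|_{M/n_e}$, which proves (8). This is an inequality of Brascamp–Lieb type; see Ref. [12] for the role of spanning trees in power counting.

By (7), three choices of $\theta_e$ are admissible.

* (a) All $\theta_e=\frac13$, since $\frac23X\ge n-1$.
* (b) For $K=2$, two lines have $\theta_e=\frac12$ and the rest $\frac13$, since $\frac23X-\frac13\ge n-1$.
* (c) For rational $0<s<1$, one line has $\theta_e=\frac{1+s}{3+s}$ and the rest $\frac1{3+s}$. This requires $(2+s)X-s\ge(3+s)(n-1)$. It follows from $X\ge2$ if $n=2$, and from $X\ge\frac32(n-1)$ if $n\ge3$.

We now introduce the *drift-dependent metric* and its weighted norm,

$$\|x\|=|\mathbf x|+\min\big(|t|,\sqrt{|t/v|}\big),\qquad [f]=\sum_x(1+\|x\|)^{5/2}|f(x)|, \tag{9}$$

with the minimum equal to $|t|$ when $v=0$. Since $\|\cdot\|$ is subadditive, $[f*f']\le[f][f']$.

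Put $\rho=m(k)^{1/2}\|x\|$, $\alpha=\mathbf q\cdot\mathbf x$ and $\beta=\omega t$. Then $|\alpha|\le\rho$, while $|\beta|\le\rho$ if $|vt|\le1$ and $|\beta|\le\rho^2$ otherwise. Treating $\rho\le1$ and $\rho\ge1$ separately gives

$$|1-e^{ik\cdot x}|\le2\rho,\qquad |1-e^{ik\cdot x}+ik\cdot x|\le4\rho^2. \tag{10}$$

Fix a small $\epsilon_0>0$ and make the following hypothesis, which we shall then improve:

(H) $\hat G$ has no zero, and the self-energy $S$ defined by $\Gamma=1-\hat P-\hat S$ satisfies $[S]\le\epsilon_0$.

Let $J=P+S$. It is even in each transverse coordinate and invariant under their permutations. Evaluating $\Gamma$ and its derivative at zero gives

$$r=1-p-\hat S(0),\qquad v=\sum_xtJ(x)=pg\,v_D+\sum_xtS(x), \tag{11}$$

where $v_D=\sum_x|t|D(x)\in[\frac12,\frac23]$. In particular, $p\le1+\epsilon_0$ and $[J]\le C$. Since $|t|\le(1+|v|)(1+\|x\|)^2$, we also have $|v|<1$ and $|v-pgv_D|\le2\epsilon_0$.

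The first consequence of (H) is the *infrared bound*

$$|\Gamma(k)|\ge c\,\mu(k),\qquad \mu(k)=\min\{1,\,r+m(k)\}. \tag{12}$$

For $p\le\frac12$ this follows from $|\Gamma|\ge1-p-\epsilon_0$. For $p\ge\frac12$ we use the standard bound $1-\hat D\ge c\min(1,|k|^2)$ for a product of Dirichlet kernels. By (10),

$$\Gamma=r+p(1-\hat D)-iv\omega+O(|k|^3+\epsilon_0m).$$

This gives (12) for $|k|$ below a small constant. For the remaining $k$ we use $\operatorname{Re}\Gamma\ge p(1-\hat D)-2\epsilon_0$.

Let $a_*=\frac12\max(d,7)$. For each fixed $a<a_*$ we have $\int_{|k|\le1}\mu^{-a}\,dk\le C$. For $d\ge7$ this holds because $\mu\ge|k|^2$ there. For $d=6$, either $p\le\frac12$ and $r\ge\frac14$, or $v\ge g_0/8$ and $\mu\ge c(q^2+|\omega|)$. Moreover, $\mu=1$ for $|k|\ge1$, and $\|\hat P\|_2^2+\|\hat D\|_2^2\le CL^{-d}$. For the finitely many exponents $2\le a<\min(a_*,4)$ used below, it follows that

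$$\|\hat G\|_a\le C,\qquad \|\hat P\hat G\|_a+\|\hat D\hat G\|_a\le C/L. \tag{13}$$

Following Ref. [13], we obtain moments from the weighted line $G_k(y)=(1-\cos k\cdot y)G(y)$. Let $\Delta_\pm=\Gamma(l\pm k)-\Gamma(l)$. Then

$$\hat G_k(l)=\frac{\Gamma(l)(\Delta_++\Delta_-)+2\Delta_+\Delta_-}{2\,\Gamma(l)\Gamma(l+k)\Gamma(l-k)}.$$

Inserting $e^{il\cdot x}=1+(e^{il\cdot x}-1)$ in $\Delta_\pm=\sum_xJ(x)e^{il\cdot x}(1-e^{\pm ik\cdot x})$ and using (10), we find

$$|\Delta_\pm|\le C\big(m(k)+\sqrt{m(k)\mu(l)}\,\big),\qquad |\Delta_++\Delta_-|\le Cm(k).$$

If $m(k)\le c_1\mu(l)$ with $c_1$ small, these bounds give $|\hat G_k(l)|\le Cm(k)/\mu(l)^2$. Otherwise $\mu(l)$ and $\mu(l\pm k)$ are all at most $Cm(k)$, and we bound the three terms of $\hat G_k(l)=\hat G(l)-\frac12\hat G(l+k)-\frac12\hat G(l-k)$ separately. In both cases, for $0\le s\le1$,

$$|\hat G_k(l)|\le Cm(k)^s\sum_{j=0,\pm1}\mu(l+jk)^{-1-s}.$$

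Therefore

$$\|\hat G_k\|_a\le Cm(k)^s\qquad\text{if }(1+s)a<a_*. \tag{14}$$

A weighted line $P*G$ is pointwise at most $2P_k*G+2P*G_k$, with $P_k$ defined like $G_k$. The transform of this majorant also obeys (14), and the same applies to $D*G$.

We can now sum the graphs. Choice (a) and (13) give $\sum_x\Pi_N(x)\le C(C/L)^N$. Also $\Pi_0(0)=1$, and $\Pi_0\le(P*G)^2$ away from the origin. With $\delta$ the Kronecker function at the origin, we obtain

$$\sum_x|\Pi-\delta|\le C/L,\qquad \sum_x|\partial\Pi|\le C/L. \tag{15}$$

By (7) and Menger's theorem, each graph has two line-disjoint routes from $0$ to $x$, ignoring orientation. Along a route of $l$ lines with displacements $y_e$,

$$1-\cos k\cdot x\le l\sum_e(1-\cos k\cdot y_e).$$

For $\Pi_N$ we place one such weight on each route, and use choice (b) with $s=\frac23$ in (14). For $\partial\Pi_N$ we place a single weight and use choice (c), with $s=\frac13$ if $d=6,7$ and $s=\frac34$ if $d\ge8$. These values are allowed because $\frac{10}3<a_*$, and $\frac{15}4<a_*$ for $d\ge8$. At least $N-2$ lines retain their factor $C/L$, so the sums over $N$ converge:

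$$\sum_x(1-\cos k\cdot x)^2|\Pi|\le Cm^{4/3},\qquad \sum_x(1-\cos k\cdot x)|\partial\Pi|\le Cm^{s}. \tag{16}$$

For $R\ge1$, average (16) over $|q_j|\le1/R$ and $|\omega|\le1/\max(R,|v|R^2)$. On this box $m\le CR^{-2}$. If $\|x\|\ge2dR$, the average of $\cos k\cdot x$ is a product of factors $(\sin y)/y$, one of which has $|y|\ge2$. That average is thus at most $\frac12$, and so

$$\sum_{\|x\|>R}|\Pi|\le CR^{-8/3},\qquad \sum_{\|x\|>R}|\partial\Pi|\le CR^{-2s}. \tag{17}$$

Combining (15) and (17) at $R=L^{3/8}$ gives $[\Pi-\delta]\le CL^{-1/16}$. By (5), $S=\delta-\Pi^{-1}$, where the convolution inverse is given by a convergent Neumann series. Hence $[S]\le\epsilon_0/2$ for large $L$.

This improvement establishes (H) for all $p<p_c$. For fixed $g$, the set of $p$ satisfying (H) contains $0$. Wherever $\hat G$ has no zero, $[S]$ is continuous in $p$, by the exponential decay of $G$. The set is closed in $[0,p_c)$, because $|\Gamma|\le3$ on it keeps $\hat G$ away from zero. It is open by the improved bound, so it is the whole interval. In particular $p_c\le1+\epsilon_0$.

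Since $\partial S=\Pi^{-1}*\Pi^{-1}*\partial\Pi$, equations (15) and (17) now give, with $\epsilon=CL^{-1/16}$,

$$[S]\le\epsilon,\qquad \sum_x|\partial S|\le\epsilon,\qquad\text{and, for }d\ge8,\quad\sum_x(1+\|x\|)^{5/4}|\partial S|\le\epsilon. \tag{18}$$

We next pass to the *threshold*. By (11) and (18), $\partial_pr=-1+O(\epsilon)$ and $\partial_gr=O(\epsilon)$. We may therefore use $(r,g)$ as coordinates on a rectangle, $0<r\le1$. Both $p$ and $S\in\ell^1$ are Lipschitz in these coordinates and extend to $r=0$, where $p=p_c(g)$. The bound on $[S]$ and $|v|<1$ make the tails of $\sum_x(1+\|x\|)^2|S|$ uniformly small, so $v$ extends continuously too. Finally, $G$ increases to its critical value as $p\uparrow p_c$. By (12) and dominated convergence, the critical connectivity has Fourier transform $1/(1-\hat J)$.

The derivative $\partial S$ also extends continuously in $\ell^1$. The weight in the second estimate (16) can be applied to the position of any vertex of a graph. Hence the sums over $N$, $x$, $b$ and the $b_j$ in $\partial\Pi$ converge uniformly, and it suffices to treat one term.

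Such a term depends on the open self-avoiding paths between finitely many given sites, and on whether the sites of these paths are reached in the preceding configuration. A self-avoiding open path from $y$ to $u$ leaves the ball of radius $R$ with probability at most

$$\sum_{|z|>R}G(z-y)\,G(u-z).$$

This tends to zero uniformly, because (14) with $a=2$ and the averaging above control the $\ell^2$ tail of $G$. We apply this first to the paths, and then to the connections to the finitely many sites of the ball. The term is thereby a uniform limit of polynomials in $(p,g)$, and so is continuous up to threshold. This proves the first sentence of (A).

To obtain the *scaling form*, define

$$\sigma_\perp=\tfrac12\sum_xx_2^2\,J(x),\qquad \sigma_\parallel=\tfrac12\sum_{|vt|\le1}t^2J(x), \tag{19}$$

where $x_2$ is a transverse coordinate. Both equal $p(L+1)/6L+O(\epsilon)$. Let $\beta'=\beta$ if $|vt|\le1$, and $\beta'=0$ otherwise. Then

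$$\begin{aligned}1-e^{ik\cdot x}+ik\cdot x&=\tfrac12(\alpha+\beta')^2+O(\rho^{5/2}),\\ i\beta\,(1-e^{ik\cdot x})&=\beta'(\alpha+\beta')+O(\rho^{5/2}),\\ i\alpha\,(1-e^{ik\cdot x})&=\alpha(\alpha+\beta')+O(\rho^{5/2}).\end{aligned}$$

Indeed, for $\rho\le1$ the errors are $O(\rho^3)$, and for $\rho\ge1$ every term is $O(\rho^2)$. Multiply by $J(x)$ and sum. The mixed terms vanish by transverse symmetry, and the errors are at most $C[J]m^{5/4}$. This yields (3) and (4), and completes the proof of (A).

For (B), fix $r>0$ and $g>0$, and let the bias $g'$ run over $[0,g]$ at constant $r$. Put

$$\lambda=\max\Big\{g,\ \max_{0\le g'\le g}|v(r,g')|\Big\},\qquad U(g')=\sum_xS(x)\,\frac{\sin\lambda t}{\lambda}.$$

By symmetry, $U(0)=0$. For every $g'$ we have $|\sin\lambda t|/\lambda\le\min(|t|,1/\lambda)\le\|x\|$, so (18) gives $|dU/dg'|\le C\epsilon$.

At $k=(\lambda,\mathbf 0)$ we have $m\le2\lambda^2$ and $|\sin\lambda t-\lambda t|\le C\rho^{5/2}$. Thus $\sum_xtS=U+O(\epsilon\lambda^{3/2})$, and (11) gives

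$$|v(r,g')-pg'v_D|\le C\epsilon\,(g+\lambda^{3/2}).$$

Since $pv_D\le\frac34$ and $\epsilon$ is small, this forces $\lambda=g$. Consequently $v/g=pv_D+O(\epsilon)$, which proves the bounds in (B). More precisely,

$$\frac vg=pv_D+\frac1g\int_0^g dg'\sum_x\frac{dS(x)}{dg'}\,\frac{\sin gt}{g}+O(g^{1/2}). \tag{20}$$

As $(r,g)\to(0,0)$, each summand converges, uniformly in $g'$, by the continuity of $\partial S$. The tails are uniformly small by (18). Hence $v/g$ has a limit $\kappa$, and by continuity of $v$ this includes approach along $r=0$. The sums (19) also have uniformly small tails, and they coincide at $g=0$ by lattice symmetry. This proves (B).

The *effective exponents* of Ref. [1] now follow. They are defined at threshold by $2-\eta_{\parallel\,\rm eff}=\partial\ln|\Gamma(\omega,\mathbf 0)|/\partial\ln|\omega|$ and $2-\eta_{\perp\,\rm eff}=\partial\ln\Gamma(0,\mathbf q)/\partial\ln q$, and below threshold by $\gamma_{\rm eff}=\partial\ln r/\partial\ln(p_c-p)$. Dividing (4) by (3), and using the continuity of $\partial_pr$, gives

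$$\eta_{\parallel\,\rm eff}=\frac{v^2}{v^2+\sigma_\parallel^2\omega^2}+O(|\omega|^{1/4}),\qquad \eta_{\perp\,\rm eff}=O(q^{1/2}),\qquad \gamma_{\rm eff}\to1, \tag{21}$$

as $\omega\to0$, $q\to0$ and $p\uparrow p_c$, respectively. All three statements are uniform in $g$.

Thus only the longitudinal exponent crosses over, and it does so at $|\omega|=|v|/\sigma_\parallel$. For $d\ge8$ this scale is asymptotically $\kappa g/\sigma$. The term $r$ in (3) competes with the drift when $p_c(g)-p$ is of order $g^2$, so the crossover exponent is $\phi=2$. The two limits are listed in Table I.

**Table I.** Long-wavelength limits of (3) and (21). The exponent $z$ is defined by $\omega\sim q^z$.

| Regime | Condition | $\Gamma$ at threshold | $\eta_\parallel$ | $\eta_\perp$ | $z$ |
|---|---|---|---|---|---|
| Self-similar | $\lvert v\rvert\ll\lvert\omega\rvert\ll1$ | $\sigma_\perp q^2+\sigma_\parallel\omega^2$ | 0 | 0 | 1 |
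| Self-affine | $\lvert\omega\rvert\ll\lvert v\rvert$ | $\sigma_\perp q^2-iv\omega$ | 1 | 0 | 2 |

The average *shape of the cluster* follows as well. For $d\ge7$, set $y=\ell^{-1}(t/\sqrt{\sigma_\parallel},\,\mathbf x/\sqrt{\sigma_\perp})$. Let $\ell\to\infty$ with $r\ell^2\to\tau$ and $v\ell/(2\sqrt{\sigma_\parallel})\to\bar v$. By (3), the rescaled $\ell^2\Gamma$ tends to $\tau+|k|^2-2i\bar v\omega$, and (12) dominates its inverse by $C/|k|^2$ near the origin. Fourier inversion then gives, for every smooth $f$ of compact support,

$$\ell^{-2}\sum_xG(x)f(y)\ \longrightarrow\ \int d^dy\,f(y)\,\frac{e^{\bar vy_1}}{(2\pi)^{d/2}}\Big(\frac{\bar m}{|y|}\Big)^{d/2-1}K_{d/2-1}(\bar m|y|), \tag{22}$$

where $\bar m^2=\tau+\bar v^2$ and $K_\nu$ is the modified Bessel function. The other Brillouin zones do not contribute, since the transform of $f$ decays rapidly.

At threshold with $\bar v>0$, the kernel in (22) is proportional to $|y|^{2-d}$ at short distances. Far downstream it is proportional to $y_1^{-(d-1)/2}\exp(-\bar v|y_\perp|^2/2y_1)$. Its level surfaces thus change from spheres to elongated shapes whose width grows like the square root of their length.

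The limiting function in (3) is the zero-loop expression of Ref. [1]. What is new is that it holds for a lattice model with all fluctuations included, with an error uniform across the whole crossover, and with a crossover scale that is provably linear in the bare bias for $d\ge8$. At $g=0$ we recover known isotropic results [5,14]. In $d=6$, statement (A) confirms for this model the Gaussian directed behavior asserted in Ref. [1].

Several questions remain outside the proof. In $d=7$, the continuous function $v$ takes every value from $0$ to about $\frac12$, so (A) covers the full crossover, but we have not shown that $v\sim\kappa g$. In $d=6$ the required range grows as $g_0\to0$. We do not treat nearest-neighbor bonds, and (22) is a limit after spatial averaging. Finally, our result neither confirms nor improves the one-loop curves of Ref. [1] for $d=3$. Since the estimate (8) uses only the edge-connectivity of the graphs, we expect it to be useful for other perturbations of high-dimensional critical models.
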